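# A short proof of Weinstein's momentum convexity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Weinstein's convexity theorem for Hamiltonian actions of semisimple groups. No earlier momentum convexity theorem is assumed. The main step applies an elementary mountain pass argument to one convex function of the momentum map. The same proof gives the Atiyah–Guillemin–Sternberg and Kirwan theorems.

## 1. Introduction

Let $G$ be a semisimple Lie group, $K$ a maximal compact subgroup, $T\subset K$ a maximal torus, and $\mathfrak t_+\subset\mathfrak t$ a closed Weyl chamber of $K$. Identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form, and write $g\mu$ for $\mathrm{Ad}_g\mu$. A momentum map $J$ is equivariant, and its components $J^\xi=\langle J,\xi\rangle$ satisfy $dJ^\xi=\omega(\xi_M,\cdot)$. The empty set counts as connected.

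**Theorem** (Weinstein [W, Theorem 3.3]). *Let $\mathcal U\subset\mathfrak g$ be an invariant open set whose points have compact stabilizers, and suppose that $C=\mathcal U\cap\mathfrak t_+$ is convex. Let $M$ be a connected Hamiltonian $G$-manifold whose momentum map is a proper map $J:M\to\mathcal U$. Then $\Delta=J(M)\cap\mathfrak t_+$ is closed in $C$, convex and locally polyhedral, and every fibre of $J$ is connected.*

### Previous proofs

For compact $M$, the corresponding theorem is due to Atiyah [A] and Guillemin–Sternberg [GS] for tori, and to Kirwan [K1, K2] for compact groups.

Weinstein studies vector fields on $G/K$ to show that $J^{-1}(\mathfrak k)$ is a connected Hamiltonian $K$-manifold. He then quotes the convexity theorem of Lerman, Meinrenken, Tolman and Woodward [LMTW]. Later accounts, such as [P, §2.4], use the same reduction, and it is the simplest route I know in the literature. Most of the work lies in the quoted theorem. Its proof constructs a principal cross-section using the principal orbit type theorem, and then makes symplectic cuts to obtain compact orbifolds. It finishes with the orbifold convexity theorem of [LT], which is proved by Morse–Bott theory on orbifolds and induction on the dimension of the torus.

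The other approaches to proper momentum maps rest on a local normal form. They combine it with a local-to-global principle [CDM, HNP, BK], with invariant theory [Sj], or with the linearization of proper groupoids [Z].

### What is new

The statement is Weinstein's. The contribution is a proof with three simplifications.

1. **The torus case follows from a single function** (§2). We use $h\circ J$, where $h$ is convex, vanishes exactly on a given segment, and is steep enough to have compact sublevel sets in the target. This gives convexity and connectedness together. It replaces the cuts, the orbifolds, the induction and the Atiyah–Guillemin–Sternberg theorem itself.
2. **We pass directly from $G$ to a torus** (§3). A two-case codimension count replaces the principal orbit type theorem. Neither $G/K$ nor the intermediate $K$-manifold appears.
3. **Polyhedrality is deduced from convexity** (§4), using supporting hyperplanes.

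We use no symplectic normal form, gradient flow, handle attachment or local-to-global principle, and no result of [W].

Several ideas are borrowed. That even indices force connectedness goes back to [A, GS]. Morse theory for the norm square and other convex functions of a momentum map comes from [AB, K1]. Counterparts of Lemma 1 are known for Morse–Bott and minimally degenerate functions [A, K1, Si]. Cross-sections are due to Guillemin and Sternberg. From [LMTW] come the principal cross-section, the passage to its closure, and the device of enclosing the image of a path in a polytope.

### Background

We may assume $M\ne\emptyset$. The kernel of $\mathrm{Ad}$ is then discrete and contained in a compact group, so it is finite. Hence $G$ has finitely many components, as $\mathrm{Aut}(\mathfrak g)$ does. Passing to identity components preserves the hypotheses and does not change the conclusion. So we assume that $G$ is connected with finite centre.

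We use the following textbook facts.

**(F1)** There is a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and $(k,X)\mapsto k\exp X$ is a diffeomorphism $K\times\mathfrak p\to G$. Every compact subgroup of $G$ is conjugate into $K$ [H, Ch. VI].

**(F2)** Every $K$-orbit in $\mathfrak k$ meets $\mathfrak t_+$ exactly once. All points of a relatively open face $\tau$ of $\mathfrak t_+$ have the same stabilizer $L$ in $K$, and $L$ is connected. Its Lie algebra is $\mathfrak l=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ the centre and $\mathfrak s$ semisimple, and $\tau$ is open in $\mathfrak z$ [DK, Ch. 3].

**(F3)** Near a fixed point, a compact group acts orthogonally in suitable coordinates. A torus action has only finitely many stabilizer algebras on a compact set [DK, Ch. 2].

**(F4)** Call a subset of an $n$-manifold *thin* if it is covered by countably many smooth images of manifolds of dimension at most $n-2$. By Sard's theorem and transversality, the complement of a thin subset of a connected manifold is dense and connected.

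## 2. Torus actions

**Lemma 1.** *Let $f$ be a $C^2$ function on a manifold. Suppose that at each critical point either $f$ has a local minimum or its Hessian is negative definite on some $2$-plane. Let $a\le b$, with $\{f\le b\}$ compact. If $x,y\in\{f\le a\}$ lie in one component of $\{f\le b\}$, then they lie in one component of $\{f\le a\}$.*

*Proof.* We first prove a local statement.

> If $p$ is not a local minimum and $c=f(p)$, then $p$ has a neighbourhood $O$ such that $O\cap\{f<c\}$ is connected and dense in $O\cap\{f\le c\}$.

At a regular point, take $f$ as a coordinate. At a critical point, take a coordinate neighbourhood $O=D'\times D$ centred at $p$, where $D'$ is a ball, $D$ is a closed $2$-disc, and $f$ is strictly concave on each $\{u\}\times D$. After shrinking $D'$, we have $f<c$ on the connected set $D'\times\partial D$. From any other point of $O$, move along a ray in its disc on which the initial derivative of $f$ is $\le0$. By strict concavity, $f$ strictly decreases until the ray reaches $D'\times\partial D$. This proves the local statement.

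Let $c\in[a,b]$ be least such that $x,y$ lie in one component of $\{f\le c\}$. It exists because a nested intersection of compact connected sets is connected. Suppose $c>a$, and let $W$ be the component of $x$ in the open set $\{f<c\}$.

A point $p\in\overline W\setminus W$ has $f(p)=c$ and is not a local minimum. For $O$ as above, $O\cap\{f<c\}$ is connected and meets $W$, so it lies in $W$. Hence $O\cap\{f\le c\}\subset\overline W$. Thus $\overline W$ is open and closed in $\{f\le c\}$, and so it contains $y$.

Since $f(y)<c$, we get $y\in W$. The maximum of $f$ on a path from $x$ to $y$ in $W$ is less than $c$. This contradicts the choice of $c$. ∎

**Proposition 2.** *Let a torus with Lie algebra $\mathfrak a$ act on a connected symplectic manifold $Y$. Suppose that its momentum map is a proper map $J:Y\to V$, where $V\subset\mathfrak a^*$ is open and convex. Then $J(Y)$ is convex, and the preimage of every convex set is connected.*

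*Proof.* **Step 1: for every convex $C^2$ function $h$ on $\mathfrak a^*$, the critical points of $f=h\circ J$ are as in Lemma 1.**

Let $p$ be critical, and put $\beta=dh_{J(p)}\in\mathfrak a$. Then $dJ^\beta_p=df_p=0$, so $\beta_Y(p)=0$. By (F3) there are coordinates centred at $p$ in which $\beta_Y(v)=Av$, with $A$ skew-symmetric. In these coordinates $dJ^\beta$ vanishes along $\ker A$. The Hessian of $J^\beta$ at $p$ is $H=\omega_p(A\,\cdot,\cdot)$, and its kernel is $\ker A$.

Suppose $H\ge0$. Then $H$ is positive definite on $(\ker A)^\perp$. Taylor's formula in the directions normal to $\ker A$ shows that $J^\beta$ has a local minimum at $p$. So does $f$, because convexity of $h$ gives
$$f-f(p)\ \ge\ J^\beta-J^\beta(p).$$

Otherwise, let $E\ne0$ be the sum of the negative eigenspaces of $H$. The orthogonal maps $e^{tA}$ preserve $H$, hence $E$. Since $E\cap\ker A=0$, the skew map $A|_E$ is invertible, so $\dim E\ge2$. As $J$ is invariant under the torus, $dJ_p\circ A=0$. Therefore $dJ_p$ vanishes on $E=AE$. By the chain rule, the Hessian of $f$ equals $H$ on $E$, where it is negative definite.

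**Step 2: the choice of $h$.**

Let $x,y\in Y$, and let $I$ be the segment from $J(x)$ to $J(y)$. Both conclusions follow once we show that $x,y$ lie in one component of $J^{-1}(I)$.

For a compact convex polytope $Q$ defined by affine inequalities $\ell_i\le0$, put
$$h_Q=\sum_i\max(\ell_i,0)^3 .$$
This function is convex and $C^2$. The sets $\{h_Q\le\delta\}$ are compact and decrease to $Q$ as $\delta\downarrow0$.

Join $x$ to $y$ by a path $\gamma$. Cover $J(\gamma)$ by finitely many closed cubes in $V$, and let $P\subset V$ be their convex hull. Put
$$b=\max_\gamma\, h_I\circ J,\qquad h=h_I+R\,h_P,$$
with $R>0$ so large that $\{h_P\le b/R\}\subset V$. For $f=h\circ J$, the set $\{f\le b\}$ contains $\gamma$ and is compact by properness. Moreover $\{f\le0\}=J^{-1}(I)$. Apply Lemma 1 with $a=0$. ∎

## 3. From $G$ to a torus

We return to the setting of the theorem.

**Lemma 3.**

*(a) Every orbit in $\mathcal U$ meets $C$. If $\lambda\in C$ and $g\lambda\in\mathfrak t_+$, then $g\in K$ and $g\lambda=\lambda$. In particular $G_\lambda=K_\lambda$.*

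*(b) If $\mu_n\to\lambda\in C$ in $\mathfrak g$, then along a subsequence there are $g_n\in G$ with $g_n\mu_n\in\mathfrak t_+$ and $g_n\to k\in K_\lambda$.*

*Proof.* (a) Any $\mu\in\mathcal U$ lies in the Lie algebra of the compact group $G_\mu$. So its orbit meets $\mathfrak k$ by (F1), and hence meets $C$.

Now let $g\lambda\in\mathfrak t_+$, and write $g=k\exp X$ with $X\in\mathfrak p$. Then $e^{\mathrm{ad}X}\lambda\in\mathfrak k$. Applying the Cartan involution gives $e^{\mathrm{ad}X}\lambda=e^{-\mathrm{ad}X}\lambda$. So $\exp(2nX)$ lies in the compact group $G_\lambda$ for every integer $n$, and this forces $X=0$. Thus $g\in K$, and $g\lambda=\lambda$ by (F2).

(b) By (a), $\mathrm{ad}\,\lambda$ is invertible on $\mathfrak p$. So the action map $G\times\mathfrak k\to\mathfrak g$ is a submersion at $(e,\lambda)$, and there are $a_n\to e$ with $a_n\mu_n\in\mathfrak k$ for large $n$. Choose $k_n\in K$ with $k_na_n\mu_n\in\mathfrak t_+$, and pass to a subsequence with $k_n\to k$. Then $k\lambda\in\mathfrak t_+$, so $k\in K_\lambda$. Take $g_n=k_na_n$. ∎

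**Proposition 4.** *There is a relatively open face $\sigma$ of $\mathfrak t_+$ such that $Y=J^{-1}(\sigma)$ is a connected symplectic submanifold and $GY$ is dense in $M$.*

*Proof.* **Step 1: cross-sections.**

Fix a face $\tau$, with $L$ and $\mathfrak l=\mathfrak z\oplus\mathfrak s$ as in (F2). The Killing form is definite on $\mathfrak l$, so $\mathfrak m=\mathfrak l^\perp$ is an $L$-invariant complement of $\mathfrak l$ in $\mathfrak g$. Put
$$Z_\tau=J^{-1}(\tau),\qquad N_\tau=J^{-1}\{\nu\in\mathfrak l:\ \mathrm{ad}\,\nu\text{ is invertible on }\mathfrak m\}.$$
Both sets are $L$-invariant, and $Z_\tau\subset N_\tau$ by Lemma 3(a).

For $y\in N_\tau$, equivariance shows that $dJ_y$ maps $\mathfrak m\cdot y$ isomorphically onto $\mathfrak m$. So $N_\tau$ is a submanifold of codimension $\dim G/L$, and
$$T_yM=T_yN_\tau\oplus\mathfrak m\cdot y .$$
The summands are $\omega$-orthogonal, since $\omega(\xi_M,v)=\langle dJ(v),\xi\rangle=0$ for $\xi\in\mathfrak m$ and $v\in T_yN_\tau$. Hence $N_\tau$ is symplectic. The splitting also shows that the action map $G\times N_\tau\to M$ is a submersion.

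**Step 2: the bad set is thin.**

Let $Z_\tau^\circ$ be the interior of $Z_\tau$ in $N_\tau$, and put $B_\tau=Z_\tau\setminus Z_\tau^\circ$. The $\mathfrak s$-component $\psi$ of $J|_{N_\tau}$ is a momentum map for the compact connected group $S=[L,L]$. By (F2), $Z_\tau$ is open in $\psi^{-1}(0)$. There are two kinds of points $y\in B_\tau$.

* *Points not fixed by $S$.* The stabilizer algebra $\mathfrak s_y$ cannot have codimension one. If it did, it would act skew-symmetrically, hence trivially, on its orthogonal line, giving $\mathfrak s=[\mathfrak s,\mathfrak s]\subset\mathfrak s_y$. So $\operatorname{rank}d\psi_y=\dim(\mathfrak s\cdot y)\ge2$. Near $y$, the set $\psi^{-1}(0)$ therefore lies in a submanifold of codimension two.

* *Points fixed by $S$.* Near $y$, the fixed set of $S$ in $N_\tau$ is a linear subspace, by (F3). Its codimension is not one, because a connected group acts trivially on a Euclidean line. Its codimension is not zero either. Otherwise equivariance would give $\psi=0$ near $y$, and so $y\in Z_\tau^\circ$.

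Countably many such neighbourhoods cover the points of each kind, so $B_\tau$ is thin in $N_\tau$. Since $B_\tau$ is $L$-invariant, $GB_\tau$ is swept out from it by countably many local sections of $G\to G/L$. As $\dim M=\dim N_\tau+\dim G/L$, the set $GB_\tau$ is thin in $M$.

**Step 3: only one face survives.**

By Lemma 3(a), the finitely many sets $GZ_\tau$ partition $M$. The sets $GZ_\tau^\circ$ are therefore disjoint, and they are open by Step 1. Their union is dense and connected, by Step 2 and (F4). So exactly one of them, say $GZ_\sigma^\circ$, is nonempty, and it is dense and connected.

Now take $\tau=\sigma$. We have $\dim\mathfrak g_{J(x)}=\dim\mathfrak l$ on a dense set, so $\dim\mathfrak g_{J(x)}\ge\dim\mathfrak l$ on all of $M$ by semicontinuity. For $y\in N_\sigma$ we also have $\mathfrak g_{J(y)}\subset\mathfrak l$. So equality holds, which means that $J(y)\in\mathfrak z$. Thus $\psi=0$ on $N_\sigma$, and $Y=Z_\sigma=Z_\sigma^\circ$ is open in $N_\sigma$. In particular $Y$ is symplectic.

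Finally, suppose that $Y$ is the disjoint union of open sets $Y_1$ and $Y_2$. Each is $L$-invariant, since $L$ is connected. By Lemma 3(a), the open sets $GY_1$ and $GY_2$ are then disjoint. Since $GY$ is connected, one of them is empty. ∎

## 4. Proof of the theorem

Take $\sigma$ and $Y$ from Proposition 4, with $\mathfrak z$ as in (F2). The torus $\exp\mathfrak z$ acts on $Y$. Its momentum map $J|_Y$ is proper as a map into $\sigma\cap\mathcal U=\sigma\cap C$, which is open and convex in $\mathfrak z$. So Proposition 2 applies to $Y$.

For $\lambda\in C$, put $F_\lambda=\overline Y\cap J^{-1}(\lambda)$. We claim that
$$J^{-1}(\lambda)=K_\lambda\cdot F_\lambda. \tag{1}$$
The inclusion $\supset$ is clear. Given $x\in J^{-1}(\lambda)$, choose $x_n\in GY$ with $x_n\to x$. Along a subsequence, Lemma 3(b) gives $g_n\to k\in K_\lambda$ with $J(g_nx_n)\in\mathfrak t_+$. By Lemma 3(a), $g_nx_n\in Y$. Hence $kx\in F_\lambda$, which proves (1).

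**Closedness and convexity.** Since $J$ is proper, $\Delta$ is closed in $C$. Together with (1), this gives $\Delta=C\cap\overline{J(Y)}$. This set is convex by Proposition 2.

**Connected fibres.** Let $\lambda\in C$, and let $D_\varepsilon\subset\mathfrak t\cap\mathcal U$ be the closed ball about $\lambda$ of small radius $\varepsilon$. Then
$$F_\lambda=\bigcap_{\varepsilon>0}\overline{Y\cap J^{-1}(D_\varepsilon)} .$$
These nested sets are compact by properness and connected by Proposition 2. So $F_\lambda$ is connected. Since $K_\lambda$ is connected, (1) shows that $J^{-1}(\lambda)$ is connected. By Lemma 3(a), every fibre of $J$ is a translate of such a fibre.

**Local polyhedrality.** Fix $\lambda\in\Delta$ and a closed cube $P\subset\mathfrak t\cap\mathcal U$ centred at $\lambda$. Let $\mathbb A$ be the affine span of $\Delta$. The set $\Delta\cap P$ is compact and convex, with nonempty interior in $\mathbb A$. We show that it is a polytope.

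It suffices to cover its boundary in $\mathbb A$ by finitely many hyperplanes of $\mathbb A$. Each open cell cut out by these hyperplanes then lies inside or outside $\Delta\cap P$. So $\Delta\cap P$ is the union of the closures of the inside cells, and hence the convex hull of their finitely many vertices.

Note that $\Delta\subset\overline\sigma$. The sets $\partial P$ and $\overline\sigma\setminus\sigma$ lie in finitely many hyperplanes that do not contain $\mathbb A$, because $\mathbb A$ contains $\lambda$ and meets $\sigma$.

Every other boundary point of $\Delta\cap P$ is a boundary point of $\Delta$ of the form $J(y)$, with $y\in Y\cap J^{-1}(P)$. A supporting hyperplane there gives $\xi\in\mathfrak t$, nonconstant as a function on $\mathbb A$, such that $J^\xi|_Y$ has a minimum at $y$. Since $Y$ is symplectic and $T$-invariant, $\xi$ lies in the stabilizer algebra $\mathfrak t_y$.

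By (F3), only finitely many algebras $\mathfrak t_y$ occur on the compact set $J^{-1}(P)$. So there are $\xi_1,\dots,\xi_r\in\mathfrak t$, each nonconstant on $\mathbb A$, such that every $y$ as above is a zero of some $(\xi_i)_M$. The zero set of $(\xi_i)_M$ is a closed submanifold, by (F3), and $dJ^{\xi_i}$ vanishes along it. Hence $J^{\xi_i}$ takes only finitely many values on the part of it lying in $J^{-1}(P)$. These values define the remaining hyperplanes. ∎

**Remark.** The proof applies unchanged to a compact connected group $G$, with $\mathfrak p=0$ and an invariant inner product in place of the Killing form. It therefore also proves the compact-group theorem that [W] quotes. Taking $M$ compact and $\mathcal U=\mathfrak g$ gives the convexity and connectedness theorems of Atiyah, Guillemin–Sternberg and Kirwan.

## References

[A] M. F. Atiyah, *Convexity and commuting Hamiltonians*, Bull. London Math. Soc. 14 (1982), 1–15.

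[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A 308 (1983), 523–615.

[BK] C. Bjorndahl and Y. Karshon, *Revisiting Tietze–Nakajima: local and global convexity for maps*, Canad. J. Math. 62 (2010), 975–993.

[CDM] M. Condevaux, P. Dazord and P. Molino, *Géométrie du moment*, Travaux du Séminaire Sud-Rhodanien de Géométrie I, Lyon, 1988, 131–160.

[DK] J. J. Duistermaat and J. A. C. Kolk, *Lie Groups*, Springer, 2000.

[GS] V. Guillemin and S. Sternberg, *Convexity properties of the moment mapping*, Invent. Math. 67 (1982), 491–513.

[H] S. Helgason, *Differential Geometry and Symmetric Spaces*, Academic Press, 1962.

[HNP] J. Hilgert, K.-H. Neeb and W. Plank, *Symplectic convexity theorems and coadjoint orbits*, Compositio Math. 94 (1994), 129–180.

[K1] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.

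[K2] F. Kirwan, *Convexity properties of the moment mapping III*, Invent. Math. 77 (1984), 547–552.

[LMTW] E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, *Nonabelian convexity by symplectic cuts*, Topology 37 (1998), 245–259.

[LT] E. Lerman and S. Tolman, *Hamiltonian torus actions on symplectic orbifolds and toric varieties*, Trans. Amer. Math. Soc. 349 (1997), 4201–4230.

[P] P.-E. Paradan, *Horn problem for quasi-hermitian Lie groups*, arXiv:2006.08166.

[Si] A. Si, *Fiber-connectivity of almost-toric systems in four-dimension*, arXiv:2611.02165.

[Sj] R. Sjamaar, *Convexity properties of the moment mapping re-examined*, Adv. Math. 138 (1998), 46–91.

[W] A. Weinstein, *Poisson geometry of discrete series orbits, and momentum convexity for noncompact group actions*, Lett. Math. Phys. 56 (2001), 17–30; arXiv:math/0012035.

[Z] N. T. Zung, *Proper groupoids and momentum maps: linearization, affinity, and convexity*, arXiv:math/0407208.
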